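\documentclass[10pt]{article}
\usepackage[text={6.0in,8.6in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tst}{t_{\mathrm{st}}}
\newcommand{\ptw}{\psi_{\mathrm{tw}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{An Energy Proof for the Stability of Stochastic Nagumo Waves\\ on Exponentially Long Timescales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hamster and Hupkes that the Nagumo
front survives small multiplicative noise for an exponentially long time.
The wave is tracked with Stannat's differentiable phase, and the exit
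probability is bounded by applying It\^o's formula to the exponential of a
single energy. The required coercivity is proved by a brief computation with
Legendre polynomials. No semigroups, stochastic convolutions, maximal
inequalities or subdivisions of the time axis are needed.
\end{abstract}

\section{Introduction}\label{sec:int}

This paper concerns the stochastic Nagumo equation
\begin{equation}\label{eq:spde}
 dU=[\rho\,\partial_{xx}U+f(U)]\,dt+\sigma g(U)\,dW^Q_t,
 \qquad x\in\R,\quad t\ge0,
\end{equation}
where $\rho>0$, $0<a<1$ and
\[
 f(u)=u(1-u)(u-a),\qquad g(u)=u(1-u)\chi(u).
\]
Here $\chi$ is a smooth cut-off that makes $g$ bounded and Lipschitz, and
$W^Q_t$ is a cylindrical Wiener process on $L^2=L^2(\R)$ whose covariance $Q$
is convolution with $e^{-x^2}$.

For $\sigma=0$ there is a front $\Phi_0(x-c_0t)$ that connects
$\Phi_0(-\infty)=1$ to $\Phi_0(+\infty)=0$. We take initial conditions in
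$\mathcal U_{H^1}=\Phi_0+H^1$. For small $\sigma$, Hamster and Hupkes
\cite[Prop.~5.1]{HHinv} constructed corrected profiles $\Phi_\sigma$, called
instantaneous stochastic waves. All we need to know about them is that
\begin{equation}\label{eq:branch}
 \nrm{\Phi_\sigma-\Phi_0}_{H^2}=\mathcal O(\sigma^2).
\end{equation}
Any phase $\Gamma(t)$ determines a perturbation
$V(t)=U(\cdot+\Gamma(t),t)-\Phi_\sigma$, with size and exit time
\begin{equation}\label{eq:N}
 N(t)=\nrm{V(t)}_{L^2}^2+\int_0^te^{-\e(t-s)}\nrm{V(s)}_{H^1}^2\,ds,
 \qquad \tst(\eta)=\inf\{t\ge0:N(t)>\eta\}.
\end{equation}

\begin{thm}\label{thm:main}
For each $\e>0$ there are constants $\delta_\eta>0$, $\delta_\sigma>0$ and
$0<\kappa<1$ with the following property. If $0<\eta<\delta_\eta$,
$0<\sigma<\delta_\sigma$ and $U(0)\in\mathcal U_{H^1}$ has
$\nrm{U(0)-\Phi_\sigma}_{L^2}^2<\kappa\eta$, then there is an adapted scalar
process $\Gamma$ for which
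\begin{equation}\label{eq:main}
 P\big(\tst(\eta)<T\big)\le 2T\exp\Big[-\frac{\kappa\eta}{\sigma^2}\Big]
 \le 2T\exp\Big[-\frac{\kappa\eta}{\sigma(\sigma+\sqrt\eta)}\Big]
 \qquad\text{for all }T\ge2 .
\end{equation}
\end{thm}

This contains the main result of Hamster and Hupkes \cite[Thm.~1.1]{HH}, which
is the outer inequality in \eqref{eq:main} for small $\e$ and
$\nrm{U(0)-\Phi_\sigma}_{H^1}^2<\kappa\eta$. Our phase differs from theirs, but
Corollary~\ref{cor:phase} shows that \eqref{eq:main} holds for their phase as
well. The sharper exponent $\eta/\sigma^2$ is already known
\cite{BH,Mac,vW}. Our contribution is the proof.

\paragraph{Earlier proofs}
In \cite{HH} the phase solves a stochastic differential equation, so the noise
that drives $V$ contains $\partial_xV$. The resulting convolutions are handled
with a random time change, an $H^\infty$-calculus, a mild It\^o formula and
generic chaining. Van den Bosch and Hupkes \cite{BH} sharpened this analysis and
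extended it to cylinders by means of forward integrals.

A second approach, developed by MacLaurin \cite{Mac}, by Gnann, Westdorp and
van Winden \cite{GWW} and by van Winden \cite{vW}, cuts time into intervals of
fixed length and linearizes around a new translate of the wave on each. The
version in \cite{vW} is the simplest earlier argument that we know. It combines
the decay of the linearized semigroup, which is taken as a hypothesis, with a
sub-Gaussian maximal inequality for stochastic convolutions, an expansion of
the solution on each interval and an iteration over the intervals. None of
these four ingredients appears below.

\paragraph{Energy method}
We return instead to the framework of Stannat \cite{St}, which is the closest
earlier work in method. The phase equation \eqref{eq:phase}, the energy
identity \eqref{eq:energy} and, up to constants, the dissipation estimate in
Proposition~\ref{prop:diss} are due to him. His stochastic analysis uses second
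moments and does not give exponential bounds.

Two things are added here. The first is the observation that the integral in
\eqref{eq:N} can be made part of the Lyapunov function. It solves a damped ODE
whose source is the squared $H^1$-norm, which is exactly what the $L^2$-energy
dissipates. A weighted sum $Y$ of the two therefore has a linear restoring
drift, and $e^{\lambda Y}$ has drift at most $\e$ for a suitable
$\lambda\sim\sigma^{-2}$. Bounding exit probabilities through such a drift
estimate is classical \cite{Ku}, and exponential moments of energy plus
dissipation are familiar from stochastic fluid dynamics \cite{HM}.

The second is a short proof of the dissipation estimate, which replaces the
ground state transform and the weighted Poincar\'e and Hardy inequalities of
\cite{St}. We use the profile as the independent variable and expand in
Legendre polynomials, a device borrowed from the work of Kang and Vasseur on
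viscous shocks \cite{KV}.

\paragraph{Scope}
From the work of Hamster and Hupkes we use only what is needed to set up
Theorem~\ref{thm:main}, namely the existence of $U$ and of profiles that satisfy
\eqref{eq:branch}. Our argument covers all $\rho>0$ and $a\in(0,1)$, but
\S\ref{sec:det} relies on the cubic form of $f$. The semigroup methods above
also apply to systems for which only a spectral gap is known, and we make no
claim about those.

\paragraph{Organization}
After fixing the setting in \S\ref{sec:prlm}, we prove the dissipation estimate
in \S\ref{sec:det} and Theorem~\ref{thm:main} in \S\ref{sec:nls}.

\section{Preliminaries}\label{sec:prlm}

This section records the standard facts that we use. From now on
$\nrm{\cdot}$ and $\ip{\cdot,\cdot}$ refer to $L^2$, and the latter also
denotes the pairing of $H^{-1}$ with $H^1$. We write
$\nrm{v}_{H^1}^2=\nrm{v}^2+\nrm{v'}^2$ and recall that
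$\nrm{v}_\infty^2\le\nrm{v}\nrm{v'}\le\nrm{v}_{H^1}^2$.

\subsection{The front}

The profile solves
\begin{equation}\label{eq:tw}
 \rho\Phi_0''+c_0\Phi_0'+f(\Phi_0)=0 .
\end{equation}
Up to translation it is $\Phi_0(x)=(1+e^{kx})^{-1}$, with $k=(2\rho)^{-1/2}$
and $c_0=(\frac12-a)/k$. In particular, $\Phi_0$ is a diffeomorphism from $\R$
onto $(0,1)$ that satisfies
\begin{equation}\label{eq:logistic}
 \Phi_0'=-k\,\Phi_0(1-\Phi_0).
\end{equation}
It approaches its limits exponentially, and all its derivatives decay
exponentially.

\subsection{It\^o's formula}

As in \cite{HH}, $U$ is the variational solution of \eqref{eq:spde}; see
\cite{LR} and \cite[Prop.~5.2]{HHinv}. Thus $U$ is adapted, the integrated form
of \eqref{eq:spde} holds in $H^{-1}$, and $U-\Phi_0$ has paths in
\[
 \mathcal X=C([0,\infty);L^2)\cap L^2_{\mathrm{loc}}([0,\infty);H^1).
\]

Write $HS$ for the Hilbert--Schmidt operators from $Q^{1/2}(L^2)$ to $L^2$. We
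use It\^o's formula for the squared norm in the following form \cite{KR,GK}.
Let $Z$ be adapted with paths in $\mathcal X$, and suppose that
$dZ=A\,dt+B\,dW^Q_t$ in $H^{-1}$. Here $A$ and $B$ are progressively measurable
with values in $H^{-1}$ and $HS$, and their paths are locally square
integrable. Then
\begin{equation}\label{eq:ito}
 d\nrm{Z}^2=\big[2\ip{A,Z}+\nrm{B}_{HS}^2\big]dt+dM,
 \qquad d[M]\le4\nrm{B}_{HS}^2\nrm{Z}^2\,dt,
\end{equation}
where $M=2\int_0^{\cdot}\ip{Z,B\,dW^Q}$ is a continuous local martingale with
quadratic variation $[M]$.

The operator $Q^{1/2}$ is convolution with an even Gaussian $p$ that has
$\nrm{p}^2=(p*p)(0)=1$. For an orthonormal basis $(e_j)$ of $L^2$, Parseval's
identity gives $\sum_j(Q^{1/2}e_j)(x)^2=1$ for all $x$. Multiplication by
$w\in L^2$ hence has $HS$-norm $\nrm{w}$. Since $g$ is Lipschitz and
$g(0)=g(1)=0$, we have $g(\Phi_0)\in L^2$, and for every $\gamma\in\R$
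\begin{equation}\label{eq:G}
 \nrm{g(\Phi_0(\cdot-\gamma)+z)}_{HS}^2\le
 G:=\big(1+\nrm{g(\Phi_0)}+\operatorname{Lip}(g)\big)^2
 \qquad\text{if }\nrm{z}\le1 .
\end{equation}

\section{Deterministic energy bounds}\label{sec:det}

In this section we show that the drift is dissipative near the front, once the
translational mode is penalized. The relevant constants are
\[
 \alpha=\min\{a,1-a\},\qquad m=\frac9k,\qquad
 \mu=\frac{\alpha\rho}{10(1+\rho)}<1 .
\]

\begin{prop}[{cf.\ \cite[\S2]{St}}]\label{prop:diss}
Every $v\in H^1$ with $\nrm{v}\le\mu/4$ satisfies
\begin{equation}\label{eq:diss}
 \mathcal D(v):=-\rho\nrm{v'}^2+\ip{f(\Phi_0+v)-f(\Phi_0),v}-m\ip{v,\Phi_0'}^2
 \le-\tfrac32\mu\nrm{v}_{H^1}^2 .
\end{equation}
\end{prop}

The main step concerns the quadratic part of $-\mathcal D$, which is
\[
 \mathcal E(v)=\rho\nrm{v'}^2-\ip{f'(\Phi_0)v,v}+m\ip{v,\Phi_0'}^2 .
\]
It is convenient to write
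\begin{equation}\label{eq:fprime}
 f'(u)=3u(1-u)-\omega(u),\qquad \omega(u)=a(1-u)+(1-a)u,
\end{equation}
and to note that $\omega\ge\alpha$ on $[0,1]$.

\begin{lem}\label{lem:coercive}
For all $v\in H^1$ we have $\mathcal E(v)\ge\frac\alpha4\nrm{v}^2$.
\end{lem}

\begin{proof}
By density we may take $v\in C_c^\infty(\R)$, so that $v=h\circ\Phi_0$ with
$h\in C_c^\infty(0,1)$. Substituting $u=\Phi_0(x)$ and using
\eqref{eq:logistic}, \eqref{eq:fprime} and $\rho k^2=\frac12$, we find
\begin{equation}\label{eq:subst}
 k\,\mathcal E(v)=\frac12\int_0^1u(1-u)h'^2\,du-3\int_0^1h^2\,du+J
 +9\Big(\int_0^1h\,du\Big)^2,
\end{equation}
in which
\[
 J=\int_0^1\Big(\frac au+\frac{1-a}{1-u}\Big)h^2\,du
 =k\int_\R\omega(\Phi_0)v^2\,dx\ge k\alpha\nrm{v}^2 .
\]

The Legendre polynomials $P_0=1$, $P_1=\sqrt3(2u-1),\dots$ form an orthonormal
basis of $L^2(0,1)$ and satisfy $-(u(1-u)P_n')'=n(n+1)P_n$. Put
$h_n=\int_0^1hP_n\,du$. Integration by parts and Parseval's identity turn
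\eqref{eq:subst} into
\begin{equation}\label{eq:modes}
 k\,\mathcal E(v)=\sum_{n\ge0}\Big(\frac{n(n+1)}2-3\Big)h_n^2+J+9h_0^2
 \ge J+6h_0^2-2h_1^2,
\end{equation}
where we dropped the non-negative terms with $n\ge2$.

It remains to control $h_1$. Since
$\int_0^1u(6u-4)^2du=\int_0^1(1-u)(6u-2)^2du=1$, Cauchy--Schwarz yields
\begin{align*}
 (\sqrt3h_1-h_0)^2&=\Big(\int_0^1(6u-4)h\,du\Big)^2\le\int_0^1\frac{h^2}{u}\,du,\\
 (\sqrt3h_1+h_0)^2&=\Big(\int_0^1(6u-2)h\,du\Big)^2\le\int_0^1\frac{h^2}{1-u}\,du .
\end{align*}
Hence $J\ge(\sqrt3|h_1|-|h_0|)^2$, and expanding the squares gives
\[
 \tfrac34J+6h_0^2-2h_1^2\ge\tfrac1{12}\big(\sqrt3|h_1|-9|h_0|\big)^2\ge0 .
\]
By \eqref{eq:modes} we conclude that
$k\,\mathcal E(v)\ge\frac14J\ge\frac14k\alpha\nrm{v}^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diss}]
Since $f'(\Phi_0)\le1$, we have $\rho\nrm{v'}^2\le\mathcal E(v)+\nrm{v}^2$.
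Lemma~\ref{lem:coercive} therefore gives
\[
 \nrm{v}_{H^1}^2\le\Big[\frac4\alpha+\frac1\rho\Big(1+\frac4\alpha\Big)\Big]\mathcal E(v)
 \le\frac{\mathcal E(v)}{2\mu}.
\]
Expanding the cubic and using $|1+a-3\Phi_0|\le2$, we obtain
\[
 \mathcal D(v)=-\mathcal E(v)+\int_\R\big[(1+a-3\Phi_0)v^3-v^4\big]dx
 \le-2\mu\nrm{v}_{H^1}^2+2\nrm{v}_\infty\nrm{v}^2 .
\]
The last term is at most
$2\nrm{v}\nrm{v}_{H^1}^2\le\frac12\mu\nrm{v}_{H^1}^2$.
\end{proof}

\section{Nonlinear stability}\label{sec:nls}

We now introduce the phase and the energy. Write
$\Phi^\gamma=\Phi_0(\cdot-\gamma)$. Following \cite{St}, we define $\Gamma$
pathwise by the ODE
\begin{equation}\label{eq:phase}
 \dot\Gamma=c_0-m\ip{U(t)-\Phi^\Gamma,\partial_x\Phi^\Gamma},
 \qquad\Gamma(0)=0 .
\end{equation}
The function $\ip{U(t)-\Phi^\gamma,\partial_x\Phi^\gamma}$ is continuous in
$(t,\gamma)$. Since $|\Phi_0-\Phi^\gamma|\le1$, its $\gamma$-derivative obeys
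\[
 \big|\nrm{\Phi_0'}^2-\ip{U(t)-\Phi^\gamma,\partial_{xx}\Phi^\gamma}\big|
 \le\nrm{\Phi_0'}^2+\nrm{U(t)-\Phi_0}\nrm{\Phi_0''}+\nrm{\Phi_0''}_{L^1}.
\]
This bound is uniform in $\gamma$ and locally uniform in $t$. Picard iteration
hence gives a unique global solution $\Gamma$, which is adapted and has $C^1$
paths. We stay in the original spatial frame and put
\begin{equation}\label{eq:Y}
 Z(t)=U(t)-\Phi^{\Gamma(t)},\qquad
 I(t)=\int_0^te^{-\e(t-s)}\nrm{Z(s)}_{H^1}^2\,ds,\qquad
 Y=\nrm{Z}^2+\mu I .
\end{equation}
The following exit estimate for the continuous process $Y$ is proved in
\S\ref{sec:exit}.

\begin{prop}\label{prop:exit}
Let $0<\e\le\mu$, $0<r\le\mu^2/16$ and $\sigma>0$. Write
$\lambda=\e/(2G\sigma^2)$ and $\tau=\inf\{t\ge0:Y(t)\ge r\}$. Then for all
$T>0$ we have
\begin{equation}\label{eq:exit}
 P(\tau\le T)\le e^{-\lambda r}\big(e^{\lambda Y(0)}+\e T\big).
\end{equation}
\end{prop}

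\begin{proof}[Proof of Theorem \ref{thm:main}]
Decreasing $\e$ increases $N$, so we may assume that $\e\le\mu$. Set
\[
 \delta_\eta=\frac\mu4,\qquad\kappa=\frac{\e\mu}{32G},\qquad r=\frac{\mu\eta}4,
\]
and use \eqref{eq:branch} to choose $\delta_\sigma$ so that
$\nrm{\Phi_\sigma-\Phi_0}_{H^1}\le\sigma$ for $\sigma<\delta_\sigma$. If
$\sigma^2\ge\kappa\eta$, then $2Te^{-\kappa\eta/\sigma^2}\ge4/e>1$ and there is
nothing to prove. We therefore assume that $\sigma^2<\kappa\eta$.

The perturbation $V(t)$ is the sum of $\Phi_0-\Phi_\sigma$ and a translate of
$Z(t)$. Hence
\[
 N(t)\le2\nrm{Z(t)}^2+2I(t)+2(1+\e^{-1})\sigma^2\le\frac2\mu Y(t)+\frac\eta2 .
\]
Thus $N(t)>\eta$ forces $Y(t)>r$, which shows that $\tau\le\tst(\eta)$. In
addition,
\[
 Y(0)=\nrm{U(0)-\Phi_0}^2\le2\kappa\eta+2\sigma^2\le4\kappa\eta\le r/2 .
\]
Proposition~\ref{prop:exit} now gives
$P(\tst(\eta)<T)\le(1+T)e^{-\lambda r/2}$. This implies \eqref{eq:main},
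because $\lambda r/2=2\kappa\eta/\sigma^2$.
\end{proof}

\subsection{The exit estimate}\label{sec:exit}

Proposition~\ref{prop:diss} supplies a dissipation of $3\mu\nrm{Z}_{H^1}^2$. One
third of it absorbs the source term of $\mu I$, one third absorbs the quadratic
variation, and the rest pulls $Y$ towards zero.

\begin{proof}[Proof of Proposition \ref{prop:exit}]
The map $t\mapsto\Phi_0-\Phi^{\Gamma(t)}$ is $C^1$ into $H^1$, with derivative
$\dot\Gamma\,\partial_x\Phi^\Gamma$. So $Z$ has paths in $\mathcal X$, and
\eqref{eq:spde}, \eqref{eq:tw} and \eqref{eq:phase} give
\[
 dZ=\big[\rho\,\partial_{xx}Z+f(\Phi^\Gamma+Z)-f(\Phi^\Gamma)
 -m\ip{Z,\partial_x\Phi^\Gamma}\partial_x\Phi^\Gamma\big]dt+\sigma g(U)\,dW^Q_t .
\]
The drift is locally square integrable in $H^{-1}$, because
$|f(\Phi^\Gamma+Z)-f(\Phi^\Gamma)|$ is bounded by a multiple of $|Z|+|Z|^3$ and
$\nrm{Z^3}\le\nrm{Z}^2\nrm{Z}_{H^1}$. The coefficient $g(U)$ is continuous in
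$HS$. Applying \eqref{eq:ito} and shifting the variable in the spatial
integrals, we find
\begin{equation}\label{eq:energy}
 d\nrm{Z}^2=\big[2\mathcal D\big(Z(\cdot+\Gamma)\big)
 +\sigma^2\nrm{g(U)}_{HS}^2\big]dt+dM .
\end{equation}

Since $dI=(\nrm{Z}_{H^1}^2-\e I)\,dt$, we can write $dY=b\,dt+dM$. For $t<\tau$
we have $\nrm{Z}\le\sqrt r\le\mu/4$, so that \eqref{eq:G} and \eqref{eq:diss}
both apply. Using $\e\le\mu$, we obtain for almost every $t<\tau$
\[
 b\le-2\mu\nrm{Z}_{H^1}^2-\e\mu I+G\sigma^2\le-\e Y-\e\nrm{Z}^2+G\sigma^2,
\]
together with
\[
 \frac\lambda2\,\frac{d[M]}{dt}\le2\lambda G\sigma^2\nrm{Z}^2=\e\nrm{Z}^2 .
\]
By the scalar It\^o formula, the drift of $e^{\lambda Y}$ before time $\tau$ is
therefore
\[
 \lambda e^{\lambda Y}\Big(b+\frac\lambda2\,\frac{d[M]}{dt}\Big)
 \le\e\,e^{\lambda Y}\big(\tfrac12-\lambda Y\big)\le\e,
\]
where the last step uses $e^y(1-y)\le1$. The stochastic integral
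$\int_0^{t\wedge\tau}\lambda e^{\lambda Y}dM$ has bounded quadratic variation on
$[0,T]$, so its mean is zero. Since $Y(\tau)\ge r$ when $\tau\le T$, we conclude
that
\[
 e^{\lambda r}P(\tau\le T)\le E\,e^{\lambda Y(T\wedge\tau)}
 \le e^{\lambda Y(0)}+\e T. \qedhere
\]
\end{proof}

\subsection{Changing the phase}

The proof of Theorem~\ref{thm:main} is now complete. We close by transferring
the bound to the particular phase used in \cite{HH}. Let $\ptw$ be the adjoint
eigenfunction, that is, the multiple of $e^{c_0x/\rho}\Phi_0'$ with
$\ip{\Phi_0',\ptw}=1$. It is negative, and it lies in $L^2$ because
$|c_0|/\rho<k$.

Given a continuous adapted phase $\Gamma^*$, write $V^*$, $N^*$ and $\tst^*$
for the corresponding quantities in \eqref{eq:N}. Consider the condition
\begin{equation}\label{eq:orth}
 \ip{V^*(t),\ptw}=0\qquad\text{for all finite }t\le\tst^*(\eta).
\end{equation}
The phase of \cite[\S5]{HH} is constructed so that this orthogonality holds at
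$t=0$ and persists while $\nrm{V^*}$ stays below a fixed threshold. It hence
satisfies \eqref{eq:orth} for all small $\eta$.

\begin{cor}\label{cor:phase}
In the setting of Theorem~\ref{thm:main}, and after decreasing $\kappa$, the
bound \eqref{eq:main} holds with $\tst^*$ in place of $\tst$ for every
continuous adapted phase $\Gamma^*$ that satisfies \eqref{eq:orth}.
\end{cor}

\begin{proof}
The function $F(y)=\ip{\Phi_0(\cdot+y)-\Phi_0,\ptw}$ is increasing, with
$F(0)=0$ and $F'(0)=1$. So there is $\delta>0$ such that $|y|\le2|F(y)|$
whenever $|F(y)|\le\delta$. Put $K=2+6\nrm{\ptw}\nrm{\Phi_0'}_{H^1}$ and choose
$\theta\in(0,1)$ with
\[
 3\nrm{\ptw}\sqrt\theta\le\delta,\qquad
 2\theta\big[1+(1+\e^{-1})K^2\big]<1 .
\]
We prove the statement with $\theta\kappa$ in place of $\kappa$. As before it is
trivial unless $\sigma^2\le\theta\eta$. By Theorem~\ref{thm:main}, applied at
level $\theta\eta$, it suffices to show that $\tst^*(\eta)\ge\tst(\theta\eta)$.

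Suppose instead that $t^*:=\tst^*(\eta)<\tst(\theta\eta)$, so that
$N\le\theta\eta$ on $[0,t^*]$. Writing $y=\Gamma^*-\Gamma$, we have
\[
 V^*=V(\cdot+y)+[\Phi_0(\cdot+y)-\Phi_0]+R,\qquad
 \nrm{R}_{H^1}\le2\nrm{\Phi_\sigma-\Phi_0}_{H^1}\le2\sqrt{\theta\eta}.
\]
On $[0,t^*]$, condition \eqref{eq:orth} gives
$|F(y)|\le3\nrm{\ptw}\sqrt{\theta\eta}\le\delta$ and hence
$|y|\le6\nrm{\ptw}\sqrt{\theta\eta}$. It follows that
$\nrm{V^*-V(\cdot+y)}_{H^1}\le K\sqrt{\theta\eta}$ on this interval, and so
\[
 N^*(t^*)\le2N(t^*)+2(1+\e^{-1})K^2\theta\eta<\eta .
\]
This is a contradiction, since the continuity of $N^*$ implies
$N^*(t^*)\ge\eta$.
\end{proof}

\end{document}
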